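\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{figure}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator\Hom{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\title{\large\textbf{BIFRAMED KNOTOID INVARIANTS FROM THE ANNULUS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Moltmaker's theorem that a braided group in a ribbon category defines an invariant of biframed spherical knotoids, and that such invariants are not preserved by the forbidden moves. We observe that on the sphere the coframing identities are isotopies, so that invariance needs no diagrammatic computation and no algebra beyond the Reshetikhin-Turaev functor. We then evaluate the invariant of a three-dimensional braided group in closed form, and find that every forbidden move changes it.
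\end{abstract}

\section{Introduction and Motivation}

A knotoid, in the sense of Turaev \cite{knotoids}, is a knot diagram with two loose ends, across which no strand may be pulled. Joining the ends by one arc above the diagram and one below it gives a theta-curve, and Turaev used this to study spherical knotoids in three dimensions. Quantum invariants of knotoids were constructed by G\"ug\"umc\"u and Kauffman \cite{GK} and, independently, by Moltmaker \cite{M}.

Moltmaker's invariant $\varphi_\theta$ colours the vertices of the theta-curve by the product and coproduct of a braided group $B$. It is defined for \textit{biframed} knotoids, whose equivalence relation includes two non-local moves called the coframing identities. His main result on it \cite[Thm.~3.16]{M} is that $\varphi_\theta$ is an invariant of biframed knotoids, but is not invariant under the forbidden moves.

The proof in \cite{M}, which is the only one we know of, goes move by move. Most of the work concerns the coframing identities. The two vertices are turned over, which brings in the dual braided group $B^*$. A coframing loop at either end is then converted into curls on the closing arcs, and a third sequence of diagrams compares the results. For the forbidden moves it is observed that the graphs involved differ by a crossing change, but no $B$ detecting this change is exhibited.

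In this paper the case of the coframing identities disappears. The sphere with its two end-points removed is an annulus, and a twist at one end of an annulus can be slid to the other. Hence the coframing identities follow from the other moves (Lemma \ref{lm:slide}). Those moves all take place in a thickened annulus which the vertices and closing arcs never enter, and invariance follows at once. We use neither dual braided groups, nor a separate argument for the spherical move, nor any lemma of \cite{M}. For the forbidden moves we give an explicit $B$, whose invariant is a sum of six terms.

The ingredients are known. The closing arcs are Turaev's, the sliding of twists in an annulus is standard surface topology \cite[Ch.~2]{FM}, and the braided groups in our examples are Majid's \cite{beyond,foundations}. The closest observation we know of is due to Moltmaker and van der Veen \cite[Sec.~2.2]{MV}, who obtain the coframing identities for planar knotoids by letting the head orbit the leg. The point here is that on the sphere both end-points can be kept still.

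\section{Definitions and Geometric Realizations}

In this section we recall biframed knotoids and show that each of them determines a ribbon graph in $S^3$.

\subsection{Biframed Knotoids}

Write $S^2=\mathbb{C}\cup\{\infty\}$. Fix a point $v_0$ vertically above a point $v_1$, and let $L$ be the segment from $v_0$ to $v_1$. In the coordinate $\zeta=(z-v_0)/(v_1-z)$ the points $v_0,v_1$ become $0,\infty$, and $L$ becomes the positive real axis.

\begin{definition}\cite{knotoids,M}
A \textbf{biframed knotoid diagram} $K$ is a generic immersed arc in $S^2$ from the \textbf{leg} $v_0$ to the \textbf{head} $v_1$, with crossing data at its double points, which agrees with $L$ near both ends. Its \textbf{framing} is its writhe $w$. Its \textbf{coframing} is its winding number around $v_0$ minus that around $v_1$, i.e.~the total change of $\frac{1}{2\pi}\arg\zeta$ along $K$.

A \textbf{coframing loop} at $v_i$ is one crossingless spiral turn around $v_i$, inserted in the terminal segment of $K$. Its sign is the amount $\pm1$ by which it changes the coframing. A \textbf{biframed knotoid} is a class of diagrams modulo:
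\begin{enumerate}
\item the framed Reidemeister moves $R1',R2,R3$, away from $v_0,v_1$;
\item isotopies of $S^2$ fixing neighbourhoods of $v_0,v_1$, which include the spherical move $R4$ that sweeps a strand across $z=\infty$;
\item the \textbf{coframing identities}, which exchange a coframing loop at $v_0$ for one of the same sign at $v_1$.
\end{enumerate}
The two \textbf{forbidden moves} pull a strand across an end-point, over or under it. Each creates or removes exactly one crossing.
\end{definition}

\begin{lemma}\label{lm:slide}
The coframing identities are moves of type 2.
\end{lemma}

\begin{proof}
For a smooth function $f:(0,\infty)\to\mathbb{R}$ that is constant and integer-valued near $0$ and near $\infty$, put
\[
T_f(\zeta)=e^{2\pi\sqrt{-1}\,f(|\zeta|)}\,\zeta .
\]
This is a diffeomorphism of $S^2$ fixing neighbourhoods of $v_0,v_1$, and $T_fT_g=T_{f+g}$. Inserting a coframing loop of sign $\pm1$ at $v_i$ turns $K$ into $T_{f_i}(K)$, where $f_i$ steps from $0$ to $\pm1$ close to $v_i$. The difference $f_1-f_0$ vanishes near $0$ and $\infty$. So $T_{s(f_1-f_0)}$, $0\le s\le 1$, is an isotopy of type 2, and it takes $T_{f_0}(K)$ to $T_{f_1}(K)$.
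\end{proof}

This isotopy moves strands across $z=\infty$. In the plane the lemma fails, since there the moves of types 1 and 2 preserve each of the two winding numbers.

\subsection{Ribbon Theta-curves}

A diagram on $S^2$ made of strands and rectangular coupons determines, by the blackboard framing, a ribbon graph in $S^2\times\mathbb{R}\subseteq S^3$. We call the $\mathbb{R}$-coordinate the height. Coupons are read from the top of the page to the bottom.

\begin{definition}\label{def:graph}\cite[Def.~3.14]{M}
Let $K$ be a biframed knotoid diagram. Replace its leg by a small coupon with one input and two outputs, and its head by a small coupon with two inputs and one output, with $K$ attached on the left in both cases. Join the two right-hand ends by an arc $e_-$ running alongside $L$ and under $K$. Join the output at the head to the input at the leg by an arc $e_+$ running along the vertical line through $z=\infty$ and over $K$. The resulting ribbon graph is denoted $\overline K$; see Figure \ref{fig:graph}.
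\end{definition}

In a planar picture $e_+$ is closed up around the outside of the diagram, as in \cite{M}. This gives the same graph in $S^3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.85]
\draw[gray] (0.2,1.3)--(0.2,-1.3);
\draw[preaction={draw,white,line width=5pt}] (-0.2,1.3) to[out=-90,in=180] (0.3,0.6) to[out=0,in=-90] (1.1,1.5) to[out=90,in=0] (0,2.3) to[out=180,in=90] (-1.1,1.3) to[out=-90,in=90] (-0.2,-1.3);
\draw[gray,preaction={draw,white,line width=5pt}] (0,1.8)--(0,3);
\draw[gray,->] (0,-1.8)--(0,-2.5);
\draw[fill=white] (-0.45,1.3) rectangle (0.45,1.8);
\draw[fill=white] (-0.45,-1.8) rectangle (0.45,-1.3);
\node at (0,1.55) {\small $v_0$};
\node at (0,-1.55) {\small $v_1$};
\node at (-1.3,0) {$K$};
\node at (0.65,-0.4) {$e_-$};
\node at (0.45,2.8) {$e_+$};
\node at (0.45,-2.25) {$e_+$};
\end{tikzpicture}
\caption{The graph $\overline K$ when $K$ is $L$ with one coframing loop. The two pieces of $e_+$ meet at infinity.}
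\label{fig:graph}
\end{figure}

\begin{proposition}\label{prop:graph}
If $K,K'$ represent the same biframed knotoid, then $\overline K$ and $\overline{K'}$ are isotopic ribbon graphs in $S^3$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:slide}, finitely many moves of types 1 and 2 lead from $K$ to $K'$. Choose small discs around $v_0,v_1$ that none of these moves touches, and that meet $K$ only in its terminal segments. Let $\Sigma$ be the annulus between them. Put the coupons in the discs, put the part of $K$ over $\Sigma$ in $N=\Sigma\times[-1,1]$, and let $e_\pm$ cross $\Sigma$ at height $\pm2$. Each move is an isotopy of the ribbon $\overline K\cap N$ inside $N$ with its ends fixed. The rest of the graph lies outside $N$ and stays where it is.
\end{proof}

\section{Quantum Knotoid Invariants}

In this section we apply the Reshetikhin-Turaev functor to $\overline K$ and prove the main theorem.

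\subsection{Reshetikhin-Turaev Invariants}

Let $\mathcal C$ be a ribbon category with unit $k$ and braiding $\Psi$. The only result we quote for the proof is the one on which the definition of $\varphi_\theta$ already rests.

\begin{theorem}\label{thm:RT}\cite{RT}, \cite[Ch.~I, Thm.~2.5]{book}
Let $\Gamma$ be a closed ribbon graph in $S^3$ with directed edges coloured by objects of $\mathcal C$ and coupons coloured by morphisms. Evaluate a planar diagram of $\Gamma$ by assigning $\Psi^{\pm1}$ to crossings, the duality morphisms to cups and caps, and to each coupon its colour. The result $\varphi(\Gamma)\in\Hom_{\mathcal C}(k,k)$ depends only on the isotopy class of $\Gamma$.
\end{theorem}

The references work in $\mathbb{R}^3$. This makes no difference, as a generic isotopy of a graph in $S^3$ misses a given point.

A \textbf{braided group} is a Hopf algebra $(B,m,\Delta,\eta,\epsilon,S)$ in $\mathcal C$, where the product on $B\otimes B$ is formed using $\Psi$.

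\begin{example}\label{ex:line}
Let $q=e^{2\pi\sqrt{-1}/3}$ and let $\mathcal C$ consist of the finite-dimensional $\mathbb{Z}$-graded complex vector spaces. For $u,v$ of degrees $a,b$, let the braiding be $u\otimes v\mapsto q^{ab}\,v\otimes u$ and the twist be $u\mapsto q^{a^2}u$. Cups and caps are then the usual ones for vector spaces, and a crossing of sign $\pm$ between directed strands of degrees $a,b$ contributes a factor $q^{\pm ab}$.

Majid's \textbf{anyonic line} \cite[Ch.~10]{foundations} is $B=\mathbb{C}[x]/(x^3)$, with $\deg x=1$ and
\[
\Delta x=x\otimes1+1\otimes x,\qquad
\Delta x^2=x^2\otimes 1+(1+q)\,x\otimes x+1\otimes x^2 .
\]
The coproduct is an algebra map because $(\Delta x)^3=(1+q+q^2)(x^2\otimes x+x\otimes x^2)=0$. The counit and antipode are given by $\epsilon(x)=0$, $S(x)=-x$ and $S(x^2)=qx^2$.
\end{example}

\subsection{Reshetikhin-Turaev Invariants of Knotoids}

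\begin{definition}\cite[Def.~3.14]{M}
Let $B$ be a braided group in $\mathcal C$. Colour the edges of $\overline K$ by $B$, the coupon at the leg by $\Delta$, and the coupon at the head by $m$. Then $\varphi_\theta(K)=\varphi(\overline K)$.
\end{definition}

For $B=k$ the map $\varphi_\theta$ is constant. So, as in \cite{M}, the negative half of the theorem says that invariance under the forbidden moves fails in general.

\begin{theorem}\label{thm:main}
For every braided group $B$ in every ribbon category, $\varphi_\theta$ is an invariant of biframed knotoids. In general it is invariant under neither forbidden move. In fact, for the anyonic line, any single forbidden move on any diagram changes its value.
\end{theorem}

\begin{proof}
Invariance follows from Proposition \ref{prop:graph} and Theorem \ref{thm:RT}.

Now let $B$ be the anyonic line. Let $\ell_\pm$ be the sum of the signs of the crossings of $K$ with $e_\pm$. The arcs $e_-,e_+$ form a directed simple closed curve in $S^2$, and $K$ begins and ends on the same side of it. So the algebraic intersection numbers of $K$ with $e_-$ and $e_+$ are opposite. As $K$ passes over one arc and under the other, $\ell_-=\ell_+$. Call this number $\ell$.

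Expand $\varphi(\overline K)$ in the basis $1,x,x^2$. A non-zero term labels $K$ by $x^a$, $e_-$ by $x^b$ and $e_+$ by $x^{a+b}$, with $a+b\le2$. Its coupons contribute $1+q=-q^2$ if $a=b=1$, and $1$ otherwise. Its crossings contribute $q$ to the power
\begin{equation}\label{eq:exponent}
wa^2+\ell ab+\ell a(a+b).
\end{equation}
The three terms with $a=0$ equal $1$. The terms $(a,b)=(1,0)$ and $(2,0)$ both equal $q^{w+\ell}$, and the term $(1,1)$ equals $-q^{2+w+3\ell}$. Thus
\begin{equation}\label{eq:value}
\varphi_\theta(K)=3+2q^{w+\ell}-q^{w+2}.
\end{equation}
A forbidden move changes $w$ by $\pm1$. It therefore changes the last term by a number of modulus $\sqrt3$, while the middle term changes by a number of modulus $0$ or $2\sqrt3$. These cannot cancel.
\end{proof}

\begin{remark}
The proof of invariance uses no axiom of a braided group. It applies equally when $K,e_-,e_+$ are coloured by any objects $U,V,W$, and the coupons by any morphisms $W\to U\otimes V$ and $U\otimes V\to W$.
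\end{remark}

Up to sign $\ell$ is the coframing, so the invariant \eqref{eq:value} depends only on the biframing of $K$. We close with an example, not needed for Theorem \ref{thm:main}, in which $\varphi_\theta$ also separates knotoids of equal biframing. It is a Temperley-Lieb form of Majid's fermionic quantum plane \cite[Ch.~10]{foundations}.

\begin{example}
Take the Temperley-Lieb category over $\mathbb{C}(A)$ \cite[Ch.~XII]{book}, with direct sums adjoined. Its self-dual generator $X$ has braiding $\Psi_X=A\,\id+A^{-1}\coev\circ\ev$ and loop value $\delta=-A^2-A^{-2}$, and a positive curl equals $-A^3$. Let $\mathcal C$ consist of its finitely supported $\mathbb{Z}$-graded objects, with braiding and twist multiplied by $t^{ab}$ and $t^{a^2}$, where $t=-A^{-1}$.

Let $B=k\oplus X\oplus k$ in degrees $0,1,2$, with unit and counit in degree $0$. The remaining components of $m$ and $\Delta$ are $\ev$ and $\lambda\,\coev$, where $\lambda=-A^{-2}$. Associativity and coassociativity hold for reasons of degree. The bialgebra axiom needs checking only between summands of $B\otimes B$ with both degrees positive, where it reads
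\begin{align*}
(1,1)\to(1,1):&\qquad \lambda\,\coev\circ\ev=\id+t\Psi_X,\\
(1,2)\to(1,2),\ (2,1)\to(2,1):&\qquad 0=1-A^3\lambda t,\\
(1,2)\to(2,1),\ (2,1)\to(1,2):&\qquad 0=\lambda+t^2,\\
(2,2)\to(2,2):&\qquad 0=1+t^4-A^3\lambda^2t\delta .
\end{align*}
All four equations hold, and $S=(1,-1,A^{-4})$ is an antipode. Summing over the same six pairs $(a,b)$ as before, with exponents \eqref{eq:exponent}, gives
\[
\varphi_\theta(K)=2+\delta+t^{4(w+\ell)}+t^{w+\ell}\langle K\cup e_+\rangle+\lambda t^{w+3\ell}\langle K\cup e_-\rangle .
\]
Here $\langle\cdot\rangle$ is the Kauffman bracket, normalized so that the round circle has value $\delta$. Let $K$ be obtained by tying into $L$ a small knot diagram $J$ of writhe $0$. Then $K$ has framing and coframing $0$, and
\[
\varphi_\theta(K)=3+\delta+(1-A^{-2})\langle J\rangle .
\]
So $\varphi_\theta(K)$ determines the Jones polynomial of $J$.
\end{example}

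\end{document}
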